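\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\title{Hamiltonian extensions and canonical quotients for\\ linear algebraic groups acting on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

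\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any closed complex subgroup of a connected reductive group $G$, acting on a compact K\"ahler manifold $X$. We determine when $G\times_HX$ is K\"ahler, when it is Hamiltonian, and when it has a Hamiltonian compactification. The main tool is a K\"ahler version of Sumihiro's equivariant completion theorem. For meromorphic actions of linear algebraic groups we then construct a set of stable points that depends only on a linearised K\"ahler class and has a compactifiable K\"ahler quotient. For unipotent groups this set contains all the semistable sets of Greb--Miebach, is non-empty exactly when the action is generically free, and equals the stable set of Doran--Kirwan in the projective case.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

When a reductive group $G=K^\C$ acts on a compact K\"ahler manifold, a moment map singles out an open set whose quotient is a compact K\"ahler space \cite{Ki,HL,HHL,Sj}. For a non-reductive group $H$ acting on a projective variety $X$, one can embed $H$ into a reductive group $G$ and study the twisted product $G\times_HX$. This was done by Doran and Kirwan \cite{DK} for unipotent groups, and in \cite{BDHK} in general. More recent algebraic work obtains stronger conclusions when the unipotent radical is graded by a one-parameter group, see \cite{HHJ,CM} and the references there.

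Greb and Miebach \cite{GM} brought this approach to K\"ahler geometry. A \emph{Hamiltonian $G$-extension} of a compact K\"ahler $H$-manifold $(X,\omega)$ is a compact Hamiltonian $G$-manifold that contains $X$ as an $H$-stable submanifold and whose K\"ahler class restricts to $[\omega]$. Their main theorem concerns a unipotent subgroup $N$ of a simply-connected semisimple group $G$. It says that such an extension exists if and only if $N$ acts meromorphically, if and only if $G\times_NX$ is K\"ahler. From an extension and a metric on $G/N$ they obtain a set of semistable points with a K\"ahler quotient. This set depends on auxiliary data and can be empty for a generically free action, and they ask whether the dependence can be removed under additional hypotheses. We answer the following questions.
\begin{enumerate}[(a)]
\item For which subgroups and actions is $G\times_HX$ K\"ahler, or Hamiltonian?
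\item Is there a set of stable points that involves no auxiliary data?
\item When is this set non-empty, and does it agree with the algebraic one?
\end{enumerate}

Two points in \cite{GM} need correction. The construction of extensions given there has a gap (Remark~\ref{rem:gap}), and the semistable set does depend on the extension, contrary to \cite[Theorem~4.4]{GM} (Example~\ref{ex:dep}). We use neither of them.

\subsection*{Main results}

We write $G'$ for the commutator subgroup of $G$, and identify $X$ with the fibre of $G\times_HX\to G/H$ over $eH$.

\begin{thmA}
Let $H$ be a closed complex subgroup of a connected complex reductive group $G$, acting holomorphically on a compact K\"ahler manifold $(X,\omega)$. Put $Y=G\times_HX$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $H$ is algebraic and $(X,\omega)$ has a Hamiltonian $G$-extension.
\item $H$ is algebraic, acts meromorphically on $X$, and fixes $[\omega]$.
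\item $Y$ is Hamiltonian for a K\"ahler form whose class restricts to $[\omega]$.
\item $Y$ is a $G$-stable Zariski-open subset of a Hamiltonian $G$-extension.
\end{enumerate}
Furthermore, $Y$ carries a K\"ahler form whose class restricts to $[\omega]$ if and only if $G'H$ is closed in $G$, the group $G'\cap H$ is algebraic and acts meromorphically on $X$, and $H$ fixes $[\omega]$.
\end{thmA}

This contains \cite[Theorem~3.7]{GM}. When $X$ is a point, it reduces to the results of Gilligan, Miebach and Oeljeklaus \cite{GMO}, which we use for the necessity of the conditions. For the existence statements we prove an equivariant completion theorem for K\"ahler manifolds, Theorem~\ref{thm:sumihiro}. Sumihiro's algebraic proof \cite{Su} uses sections of an ample line bundle, which are not available here. We replace them by a space of quasi-maps defined through positive currents.

For Question (b) we fix a \emph{linearised K\"ahler class} $\alpha$ (Definition~\ref{def:lin}). If $H$ acts meromorphically, every $H$-invariant K\"ahler class can be linearised, uniquely up to real combinations of characters. For unipotent $H$, therefore, $\alpha$ is just a K\"ahler class. The set $X^s(\alpha)$ is defined by invariant plurisubharmonic potentials on $X$, without reference to a reductive group (Definition~\ref{def:stable}).

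\begin{thmB}
Let a linear algebraic group $H$ act meromorphically on a compact K\"ahler manifold $(X,\omega)$, and let $\alpha$ be a linearisation of $[\omega]$.
\begin{enumerate}[\rm(a)]
\item The set $X^s=X^s(\alpha)$ is Zariski-open and $H$ acts properly on it. If it is non-empty, then $X^s/H$ is Zariski-open in a compact K\"ahler space $(Q,\omega_Q)$, the quotient map extends to a meromorphic map $\pi\colon X\dashrightarrow Q$, and $[\pi^*\omega_Q]=[\omega]$ on $X^s$.
\item Let $H\subset G$ with $G$ connected and reductive. Every Hamiltonian compactification $Z$ of $G\times_HX$ extending $\alpha$ satisfies $X\cap Z^s\subset X^s$. If $G/H$ is quasi-affine, there is one with $X\cap Z^s=X^s$.
\item Let $H$ be unipotent. Then $X^s$ contains the semistable set of \cite{GM} for every choice of the auxiliary data, and $X^s\neq\emptyset$ if and only if some point of $X$ has trivial stabiliser.
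\item Let $\alpha$ come from an ample $H$-linearised line bundle $L$. Then $X^s$ is the union of the sets $X_f=\{f\ne0\}$, where $f$ is an invariant section of a positive power of $L$, on which $H$ acts properly with affine geometric quotient. For unipotent $H$ this is the stable set of \cite{DK}.
\end{enumerate}
\end{thmB}

Every $H$ has an embedding with $G/H$ quasi-affine. For unipotent $H$ a proper action is free, so $X^s\to X^s/H$ is a principal bundle over a manifold.

\subsection*{Future directions}

The quotient $X^s/H$ is canonical, but we make no such claim for $Q$ or $\omega_Q$. It would be interesting to know when there is a preferred compactification. We do not treat singular $X$, or actions whose general stabiliser has positive dimension.

\subsection*{Organisation of the paper}

Sections~\ref{s:mero} and~\ref{s:ham} collect background. Section~\ref{s:comp} proves the completion theorem, and Section~\ref{s:ext} proves Theorem~A. Parts (a) and (b) of Theorem~B are proved in Section~\ref{s:stable}, and parts (c) and (d) in Section~\ref{s:prop}.

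\subsection*{Global conventions}

Complex spaces are reduced and manifolds are connected. A Zariski-open set is the complement of an analytic set. We put $dd^c=\frac{i}{2\pi}\partial\ol\partial$ and write psh for plurisubharmonic. K\"ahler forms on singular spaces have smooth local potentials. The letters $c,C$ denote positive constants that may change from line to line, and $C_y$ may also depend on $y$. For a linear algebraic group $G\subset\mathrm{GL}_n(\C)$ we put
\[\ell(g)=1+\log\max(\|g\|,\|g^{-1}\|).\]
For an analytic subset $A$ of a compact complex space we put $\lambda_A=1+\log^+(1/\dist(\cdot,A))$, with $\lambda_\emptyset=1$.

\section{Meromorphic group actions}\label{s:mero}

A holomorphic action of a linear algebraic group $G$ on a compact complex space $X$ is \emph{meromorphic} if it extends to a meromorphic map $\ol G\times X\dashrightarrow X$, where $\ol G$ is a projective compactification. For a compact K\"ahler manifold $(X,\omega)$ we use the following results of Fujiki and Lieberman \cite{Fu1,Li}.
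\begin{enumerate}[(F1)]
\item The group $\Aut(X,[\omega])$ of automorphisms fixing $[\omega]$ has finitely many components. It is a meromorphic group and acts meromorphically. The kernel $\Aut_{\rm aff}(X)$ of the action of $\Aut^0(X)$ on the Albanese torus is linear algebraic. Every connected meromorphic subgroup is an extension of a compact torus by its intersection with $\Aut_{\rm aff}(X)$. Stabilisers of analytic subsets of $X^r$ are meromorphic subgroups, and descending chains of meromorphic subgroups stabilise.
\item A connected reductive group $K^\C$ acts meromorphically if and only if a $K$-invariant K\"ahler form has a moment map, see \cite[Remark~2.2]{GM}.
\item A meromorphic action has a geometric quotient on a dense invariant Zariski-open set. The quotient map extends to a meromorphic map onto a compact space of class $\mathcal C$, and such a space is bimeromorphic to a K\"ahler manifold \cite{Va}.
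\end{enumerate}

Resolutions and principalisations are the canonical ones of \cite{BM2}, so that holomorphic group actions lift. If $\nu$ is such a modification, there is an effective invariant exceptional divisor $F$ with $-F$ relatively ample. For a K\"ahler form $\omega$ on the target, $\nu^*[\omega]-\eta[F]$ is then a K\"ahler class for small $\eta>0$.

We often use \L ojasiewicz's inequality \cite{BM1}. If the functions $f_i$ generate an ideal with zero set $A$, then $1+\log^+(1/\sum|f_i|^2)$ and $\lambda_A$ are locally bounded by multiples of each other. If a meromorphic map $f\colon Z\dashrightarrow Z'$ of compact spaces is holomorphic on $Z\setminus A$ and maps this set into $Z'\setminus A'$, then the inequality, applied on the graph, gives
\begin{equation}\label{eq:loj}
\lambda_{A'}\circ f\le C\lambda_A .
\end{equation}
The next lemma is a form of Demailly's gluing lemma \cite[Lemma~3.5]{De}.

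\begin{lem}\label{lem:glue}
Let $\pi\colon W\to Q$ be a holomorphic map to a compact K\"ahler space. Let $(V_j)$ be a finite open cover of $Q$, and let $\eta_j\in\mathcal C^\infty_c(V_j)$ be real functions without common zero. Let $a_j=\sum_i|f_{ji}|^2$ with $f_{ji}\in\OO(\pi^{-1}V_j)$, and suppose that $a_j\le Ca_k$ locally over $V_j\cap V_k$. Then $\rho=\log\sum_j(\eta_j\circ\pi)^2a_j$ satisfies $dd^c\rho\ge-C\pi^*\omega_Q$.
\end{lem}

\begin{proof}
Convexity of $\log\sum e^{t_j}$ gives $dd^c\rho\ge\sum_ja_je^{-\rho}\,\pi^*(\eta_j^2\,dd^c\log\eta_j^2)$. The forms in brackets are at least $-C\omega_Q$, and $a_je^{-\rho}$ is bounded over the support of $\eta_j$.
\end{proof}

With $\pi=\mathrm{id}$ this gives quasi-psh functions with logarithmic poles along any analytic set.

\section{Hamiltonian $G$-spaces}\label{s:ham}

\subsection{Linearisations}

\begin{defn}\label{def:lin}
Let a linear algebraic group $H$ act on a compact K\"ahler manifold $(X,\omega)$, with action map $a$. A \emph{linearisation} of $\omega$ is a smooth function $\Psi\colon H\times X\to\R$ such that
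\[\Psi(gh,x)=\Psi(g,hx)+\Psi(h,x),\qquad a^*\omega-\pr_X^*\omega=dd^c\Psi,\qquad|\Psi(h,x)|\le C\ell(h).\]
A \emph{linearised K\"ahler class} is such a pair $(\omega,\Psi)$, up to replacing it by $(\omega+dd^cw,\ \Psi+w\circ a-w\circ\pr_X)$ with $w$ smooth. An \emph{invariant potential} is an $\omega$-psh function $\varphi\not\equiv-\infty$ with $\varphi(hx)+\Psi(h,x)=\varphi(x)$.
\end{defn}

For example, let $\omega$ be the curvature of a Hermitian metric on a linearised line bundle $L$. Then $\Psi(h,x)=\log(\|hl\|^2/\|l\|^2)$, with $0\ne l\in L_x^{-1}$, is a linearisation. An invariant section $f\neq0$ of $L^k$ gives the invariant potential $\frac1k\log|f|^2$.

\begin{lem}\label{lem:char}
Two linearisations of $\omega$ differ by a real linear combination of functions $\log|\chi|^2$, where $\chi$ is an algebraic character of $H$.
\end{lem}

\begin{proof}
The difference is pluriharmonic, hence independent of $x$. It is thus a continuous homomorphism $H\to\R$ bounded by $C\ell$. It vanishes on a unipotent element $u$, because $\ell(u^k)=O(\log k)$. So it factors through the reductive quotient of $H$, where the claim is clear.
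\end{proof}

Let $G=K^\C$ be reductive. A $G$-manifold is \emph{Hamiltonian} if it is given a $K$-invariant K\"ahler form and an equivariant moment map $\mu$. On a compact manifold $Z$, moment maps correspond to linearisations that vanish on $K\times Z$. The function $\Psi(\cdot,z)$ is the Kempf--Ness function \cite{Mu}, and with suitable normalisation $\frac{d}{dt}\Psi(\exp(it\xi),z)=\mu^\xi(\exp(it\xi)z)$. The second identity of Definition~\ref{def:lin} holds because both sides have the same moment map for the left $K$-action on $G\times Z$ and vanish on $\{e\}\times Z$. The growth condition holds for every smooth cocycle, since $\ell$ is comparable to a word length on $G$.

Let $E$ be an invariant divisor on a compact $G$-manifold, with canonical section $s_E$ and a Hermitian metric on $\OO(E)$. Then $\log|s_E(z)|^2-\log|s_E(gz)|^2$ extends to a smooth cocycle, so
\begin{equation}\label{eq:div}
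\bigl|\log|s_E(gz)|^2-\log|s_E(z)|^2\bigr|\le C\ell(g).
\end{equation}
In this way an invariant $\R$-divisor $\Delta$ can be added to a linearised class. If the sum is K\"ahler, averaging over $K$ gives a Hamiltonian structure. Off the support of $\Delta$ it has the form
\begin{equation}\label{eq:twist}
\omega+dd^cw,\qquad\Psi(g,z)+w(gz)-w(z),\qquad\text{with $w+\log|s_\Delta|^2$ smooth.}
\end{equation}

\subsection{Stable points and quotients}

Let $Z$ be a compact Hamiltonian $G$-manifold. The function $t\mapsto\Psi(\exp(it\xi),z)$ is convex, and its slope $\sigma(z,\xi)$ at $+\infty$ is lower semicontinuous in $\xi\in\mathfrak k$. A point $z$ is \emph{stable} if $\Psi(\cdot,z)$ is an exhaustion of $G$. Equivalently, $\sigma(z,\xi)>0$ for all $\xi\neq0$; equivalently, $G_z$ is finite and $Gz$ meets $\mu^{-1}(0)$ \cite{Mu}. The point is \emph{semistable} if $\ol{Gz}$ meets $\mu^{-1}(0)$. We write $Z^s$ and $Z^{ss}$ for these sets.

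\begin{thm}[\cite{HL,HHL,Sj}, with the smoothing theorem of \cite{Va}]\label{thm:red}
The set $Z^{ss}$ is open and has an analytic Hilbert quotient $\pi\colon Z^{ss}\to Q$ with $Q$ compact. The map $\pi$ sends invariant analytic sets to analytic sets. The set $Z^s$ is the union of the fibres of $\pi$ on which all stabilisers are finite; these fibres are orbits, and $G$ acts properly on $Z^s$. There are a K\"ahler form $\omega_Q$ and a continuous function $w$ on $Q$ such that $\varphi_0=\inf_g\Psi(g,\cdot)+w\circ\pi$ is smooth on $Z^{ss}$ and $\omega+dd^c\varphi_0=\pi^*\omega_Q$.
\end{thm}

Here $G$ may be disconnected, in particular finite. In the rest of this section it is connected.

\begin{lem}\label{lem:uniform}
There is $\delta>0$ such that $\Psi(g,z)\ge\delta\ell(g)-C_z$ for all $z\in Z^s$ and $g\in G$.
\end{lem}

\begin{proof}
Let $\mathfrak t$ be the Lie algebra of a maximal torus of $K$. The restriction of $\sigma(z,\cdot)$ to $\mathfrak t$ is the support function of the moment image of the complexified torus orbit of $z$. By \cite[Theorem~2]{At}, the closure of this image is the convex hull of some of the finitely many moment images of fixed points. So only finitely many restrictions occur. By $K$-equivariance there is $\delta'>0$ with $\sigma(z,\xi)\ge2\delta'$ for all stable $z$ and all unit vectors $\xi\in\mathfrak k$. The quotient $\Psi(\exp(it\xi),z)/t$ increases with $t$. By compactness of the unit sphere it exceeds $\delta'$ for all $\xi$ once $t\ge C_z$. Now use $G=K\exp(i\mathfrak k)$.
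\end{proof}

The first two assertions below are known \cite{Ki,Fu2}. They follow quickly from the estimate that we need.

\begin{prop}\label{prop:poles}
Suppose that $Z^{ss}\neq\emptyset$, and put $A=Z\setminus Z^{ss}$. Then $A$ is analytic, $\pi$ extends meromorphically to $Z$, and $\varphi_0$ extends to an invariant potential with $\varphi_0\le C-c\lambda_A$.
\end{prop}

\begin{proof}
The moment map has no zero on the compact set $A$. Hence there are $r,\delta>0$ and a compact set $\mathcal K\subset G$ such that every $z$ with $\dist(z,A)<r$ satisfies $\Psi(g,z)\le-\delta$ for some $g\in\mathcal K$. The elements of $\mathcal K$ preserve $A$ and have a common Lipschitz constant $b>1$. If $\dist(z,A)<rb^{-k}$, we can apply this $k$ times and get $\inf_g\Psi(g,z)\le-k\delta$. This proves the estimate. In particular $\varphi_0$, extended by $-\infty$, is $\omega$-psh on $Z$. It is invariant by the cocycle identity.

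The Lelong numbers of $\varphi_0$ are bounded below by a positive constant on $A$ and vanish elsewhere, so $A$ is analytic by Siu's theorem. The volume of the graph of $\pi$ is a constant multiple of $\int_{Z^{ss}}(2\omega+dd^c\varphi_0)^n$, where $n=\dim Z$. Comparison with $\max(\varphi_0,-k)$ bounds this integral by $\int_Z(2\omega)^n$. By Bishop's theorem the graph has analytic closure.
\end{proof}

\section{Equivariant K\"ahler compactifications}\label{s:comp}

\begin{thm}\label{thm:sumihiro}
Let a connected linear algebraic group $G$ act holomorphically on a complex manifold $Y$. Let $Y_0\subset Y$ be a Zariski-open subset with $GY_0=Y$ which is also Zariski-open in a compact K\"ahler manifold $(M,\omega_M)$. Suppose that the map $(g,y)\mapsto gy$, defined where $y$ and $gy$ lie in $Y_0$, extends to a meromorphic map $\ol G\times M\dashrightarrow M$.

Then $Y$ is a $G$-stable Zariski-open subset of a compact K\"ahler manifold with a meromorphic $G$-action, whose K\"ahler form differs from $\omega_M$ on $Y_0$ by $dd^c$ of a smooth function.
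\end{thm}

A modification of $M$ does not suffice in general: take $\mathrm{GL}_2(\C)$ acting on $\C^2\subset\PP^1\times\PP^1$. We shall send $y\in Y$ to its orbit map $g\mapsto gy$ and form limits of such maps. As in Drinfeld's spaces of quasi-maps, a limit has to remember its base locus. Here a current does this.

\subsection{Quasi-maps}

Let $P$ be a smooth projective compactification of $G$ to which the right translations $R_g$ extend. It is rational, so $H^1(P,\OO)=H^2(P,\OO)=0$.

Let $S$ be a complex manifold. We call a meromorphic map $\Phi\colon P\times S\dashrightarrow M$ \emph{admissible} if its indeterminacy locus contains no fibre $P\times\{s\}$. Let $T=\Phi^*\omega_M$ be the closed positive current obtained by pulling back to a resolution of the graph and pushing forward. For a ball $\Omega\subset S$, the class of $T$ in $H^2(P\times\Omega,\R)=H^2(P,\R)$ is independent of $\Omega$. We represent it by a real $(1,1)$-form $\theta$ on $P$. Since $H^1(P\times\Omega,\OO)=0$, we have
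\[T=\theta+dd^cu\quad\text{on }P\times\Omega.\]
The function $u$ is quasi-psh, and it is unique up to a pluriharmonic function of $s\in\Omega$.

\begin{lem}\label{lem:u}
The function $e^u$ is continuous, and its zero set is the indeterminacy locus of $\Phi$.
\end{lem}

\begin{proof}
Let $q_1\colon\Gamma\to P\times\Omega$ and $q_2\colon\Gamma\to M$ be a resolution of the graph. Then $q_1^*T=q_2^*\omega_M+[E]$ for an effective exceptional $\R$-divisor $E$. So $u\circ q_1-\log|s_E|^2$ is smooth. Hence $e^{u\circ q_1}$ is continuous, and so is $e^u$.

Where $\Phi$ is holomorphic, $u$ is smooth. Conversely, a fibre of $q_1$ over a point with $u>-\infty$ misses $E$. Near this fibre $q_2^*\omega_M$ has a smooth potential that is constant on the fibre. As $\omega_M$ is K\"ahler and the fibre is connected, $q_2$ is constant on it. So the graph projects bijectively onto the open set $\{u>-\infty\}$, and $\Phi$ is holomorphic there.
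\end{proof}

Let $\mathscr M$ be the set of pairs $(f,v)$, where $v\colon P\to[-\infty,\infty)$ is taken modulo constants, $e^v$ is continuous and not identically zero, and $f\colon\{v>-\infty\}\to M$ is continuous. Embed $M$ smoothly in $\R^k$. The function $e^v\cdot(1,f)$, scaled to have supremum norm one, embeds $\mathscr M$ in $\mathcal C^0(P,\R^{1+k})$. We give $\mathscr M$ the induced topology. By Lemma~\ref{lem:u}, an admissible map defines a continuous map
\[\kappa_S\colon S\to\mathscr M,\qquad s\mapsto\bigl(\Phi(\cdot,s),u(\cdot,s)\bigr).\]

\begin{lem}\label{lem:space}
Let $S$ be compact. Then $Z=\kappa_S(S)$ is a compact complex space, whose holomorphic functions are the continuous functions with holomorphic pull-back to $S$.
\end{lem}

\begin{proof}
By Cartan's theorem on proper equivalence relations \cite{Ca}, it suffices to show that such functions separate the points of some neighbourhood of any given $(f_0,v_0)\in Z$. Choose a coordinate ball $B\subset P$ with centre $p_0$ such that $v_0$ is finite on $\ol B$ and $f_0(\ol B)$ lies in a coordinate ball of $M$. Let $\mathscr V\subset Z$ be the open set of pairs with the same two properties. Write $\theta=dd^c\rho_P$ and $\omega_M=dd^c\rho_M$ on the two balls.

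For $(f,v)\in\mathscr V$, the function $v+\rho_P-\rho_M\circ f$ is pluriharmonic on $B$. Up to a constant it is the real part of a unique holomorphic function $F$ with $F(p_0)=0$. We call the coordinates of $f(p)$ and the numbers $F(p)$, for $p\in B$, the \emph{basic functions} on $\mathscr V$. Their pull-backs to $S$ are holomorphic, because $u+\rho_P-\rho_M\circ\Phi$ is pluriharmonic in both variables.

Suppose that $(f,v)$ and $(f',v')$ give the same values. The set where $v$ and $v'$ are finite is the complement of a proper analytic subset of $P$, so it is connected. On it $f=f'$ by the identity theorem. Then $v-v'$ is pluriharmonic there, and it is constant on $B$, hence constant. By continuity of $e^v$ and $e^{v'}$ the two pairs are equal.
\end{proof}

\subsection{The compactification}

Let $\Phi\colon P\times M\dashrightarrow M$ be the map in Theorem~\ref{thm:sumihiro}. By Hironaka's flattening theorem \cite{Hi} there is a modification $S\to M$, with $S$ smooth, such that the graph of the induced map $P\times S\dashrightarrow M$ has fibres of dimension $\dim P$ over $S$. This map is admissible, because the graph has positive-dimensional fibres over all points of indeterminacy. Let $Z=\kappa_S(S)$.

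The formula $\Phi(p,y)=\Phi(R_{g^{-1}}p,gy)$, for $gy\in Y_0$, extends $\Phi$ from $P\times Y_0$ to a meromorphic map on $P\times Y$. This map is holomorphic at $(g,y)$ if $gy\in Y_0$, so it is admissible too. Let $Y_1\subset Y_0$ be a dense Zariski-open set over which $S\to M$ is an isomorphism. We use the same form $\theta$ for $S$ and $Y$, so that $\kappa_Y=\kappa_S$ on $Y_1$. Therefore $Z$ is the closure of $\kappa_Y(Y)$. By Riemann's extension theorem $\kappa_Y\colon Y\to Z$ is holomorphic.

\begin{lem}\label{lem:open}
The map $\kappa_Y$ is an isomorphism onto a dense Zariski-open subset of $Z$, and the $G$-action extends holomorphically to $Z$.
\end{lem}

\begin{proof}
For $g\in G$ let $Z_g$ be the open set of $(f,v)\in Z$ with $v(g)>-\infty$ and $f(g)\in Y_0$. The map $e_g\colon Z_g\to Y$, $(f,v)\mapsto g^{-1}f(g)$, is holomorphic. We have $e_g\circ\kappa_Y=\mathrm{id}$ on $g^{-1}Y_0$, hence by density on $\kappa_Y^{-1}(Z_g)$. Again by density, $\kappa_Y\circ e_g=\mathrm{id}$ on $Z_g$. So $\kappa_Y$ is an isomorphism onto $\bigcup_gZ_g$. By Lemma~\ref{lem:u}, each set $\kappa_S^{-1}(Z\setminus Z_g)$ is analytic. Thus $Z\setminus Z_g$ is analytic, and so is the intersection of these sets. We identify $Y$ with its image.

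As $G$ is connected, $R_g^*\theta=\theta+dd^cc_g$, where $c_g$ can be chosen continuously in $g$. The rule $g(f,v)=(f\circ R_g,\ v\circ R_g+c_g)$ defines a continuous action on $\mathscr M$ for which $\kappa_Y$ is equivariant. It therefore preserves $Z$.

By Riemann's theorem on $S$, a continuous function on an open subset of $Z$ is holomorphic as soon as it is holomorphic on $Y$. So every $g$ acts holomorphically. Each orbit map is holomorphic, being a locally uniform limit of orbit maps of points of $Y$. The action is continuous and separately holomorphic, hence holomorphic.
\end{proof}

Let $\nu\colon\wt Z\to Z$ be the equivariant resolution. It is an isomorphism over $Y$. The map $\kappa_S$ is a modification, so $\wt Z$ is bimeromorphic to $M$. Hence the action on $\wt Z$ is meromorphic, and $\Phi$ extends to $P\times\wt Z\dashrightarrow M$. In the notation of Lemma~\ref{lem:space}, this extension is holomorphic on $B\times\nu^{-1}(\mathscr V)$, where it is given by basic functions. So it is admissible, and $\kappa_{\wt Z}=\nu$ by density. It remains to find the K\"ahler form on $\wt Z$.

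\subsection{The K\"ahler form}

\begin{lem}\label{lem:beta}
There is a smooth closed $(1,1)$-form $\beta\ge0$ on $\wt Z$ such that $\beta-\omega_M$ is $dd^c$-exact on $Y_0$, and every null vector of $\beta$ annihilates the pull-backs of all basic functions.
\end{lem}

\begin{proof}
Fix a volume form $dp$ on $P$. Fix a smooth function $\chi$ on $\R$ that vanishes on $(-\infty,0]$ and has $\chi',\chi''>0$ on $(0,\infty)$. For a ball $\Omega\subset\wt Z$ with potential $u$, define $m\colon\Omega\to\R$ by
\[\int_P\chi\bigl(u(p,z)-m(z)\bigr)\,dp=1 .\]
By Lemma~\ref{lem:u}, $\chi(u-t)$ vanishes near the indeterminacy locus and is smooth in $(p,z,t)$. So $m$ is smooth by the implicit function theorem. Adding a pluriharmonic function of $z$ to $u$ adds the same function to $m$. Hence $\beta=dd^cm$ is globally defined. Also $m-u(e,\cdot)$ is a well-defined smooth function on $Y_0$, and its $dd^c$ equals $\beta-\omega_M$.

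Let $\xi$ be a $(1,0)$-vector at $z$. Differentiating twice, with $\chi'$ and $\chi''$ evaluated at $u-m$, gives
\[\partial\ol\partial m(\xi,\ol\xi)\int_P\chi'\,dp=\int_P\chi'\,\partial_z\ol\partial_zu(\xi,\ol\xi)\,dp+\int_P\chi''\,|\partial_z(u-m)(\xi)|^2\,dp .\]
Since $dd^c_zu(p,\cdot)=\Phi(p,\cdot)^*\omega_M$, both terms on the right are non-negative. So $\beta\ge0$.

Let $\xi$ be a null vector. Then $d\Phi_{(p,z)}(0,\xi)=0$ and $\partial_zu(p,z)(\xi)=\partial m(\xi)$ for all $p$ in a non-empty open set. The first expression is holomorphic in $p$, so it vanishes on the connected set $\{u(\cdot,z)>-\infty\}$. The mixed components of $dd^cu$ are those of $\Phi^*\omega_M$. Hence $\partial_zu(p,z)(\xi)$ is holomorphic in $p$ on this set, and therefore constant. These two facts say that $\xi$ annihilates the coordinates of $f(p)$ and the functions $F(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumihiro}]
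Let $\mathcal L$ be a $\nu$-ample line bundle on $\wt Z$ that is trivial on $Y$. Basic functions separate points locally. By the Noetherian property, every point of $Z$ has a neighbourhood $V$ on which finitely many of them define a finite map $h\colon V\to V'$ to a ball in some $\C^n$. After shrinking $V'$, a power of $\mathcal L$ embeds $\nu^{-1}(V)$ in $V'\times\PP^r$. This gives a metric on $\mathcal L|_{\nu^{-1}(V)}$ whose curvature is positive on $\ker d(h\circ\nu)$. By Lemma~\ref{lem:beta} it is positive on the non-zero null vectors of $\beta$.

Choose finitely many such sets $V$ and bump functions on the balls $V'$ whose pull-backs have no common zero on $\wt Z$. Dividing by their sum gives a partition of unity whose members are locally smooth functions of basic functions. Their differentials and Levi forms therefore vanish on the null vectors of $\beta$. Use this partition to glue the local weights of $\mathcal L$. The resulting curvature form $\gamma$ is positive on the non-zero null vectors of $\beta$. By compactness $\beta+\eps\gamma$ is K\"ahler for small $\eps>0$. As $\gamma$ is $dd^c$-exact on $Y$, the theorem follows.
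\end{proof}

\section{Hamiltonian $G$-extensions}\label{s:ext}

In this section $Y=G\times_HX$, and $\varpi\colon Y\to G/H$ is the projection.

\subsection{Necessary conditions}

Following Blanchard \cite{Bl}, we integrate over the fibres. If $\Omega$ is a K\"ahler form on $Y$ and $n=\dim X$, then $\varpi_*(\Omega^{n+1})$ is a K\"ahler form on $G/H$. If $\mu$ is a moment map for $\Omega$, then $(n+1)\varpi_*(\mu\,\Omega^n)$ is one for this form. Moreover $H$ fixes $[\Omega]|_X$, because the connected group $G$ fixes $[\Omega]$.

We use three results from \cite[Theorems~3.6, 4.11 and~5.1]{GMO}, for $G$ connected and reductive. Orbits in a Hamiltonian $G$-manifold are locally closed and have analytic closures. If $G/H$ is Hamiltonian, then $H$ is algebraic. If $G/H$ is K\"ahler, then $G'H$ is closed and $G'\cap H$ is algebraic. The idea of deducing meromorphy from the first result is due to \cite{GM}.

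\begin{prop}\label{prop:nec}
If $Y$ is a Hamiltonian $G$-manifold, then $H$ is algebraic and acts meromorphically on $X$.
\end{prop}

\begin{proof}
The first claim follows from the remarks above. The group $H^0$ is a product of finitely many algebraic subgroups isomorphic to $\C$ or $\C^*$. It suffices to show that each such subgroup $J$ acts meromorphically.

Let $A$ be the smallest meromorphic subgroup of $\Aut^0(X)$ containing the image of $J$. It is connected. By the descending chain condition there are $r$ and a point $x\in X^r$ with trivial stabiliser in $A$. The manifold $G\times_JX^r$ embeds equivariantly in $G/J\times Y^r$, so it is Hamiltonian. Hence the stabiliser $J_x$ is algebraic, and $\ol{Jx}\subset X^r$ is an analytic set of dimension at most one. This set is $A$-stable, so $\dim A\le1$.

It follows that $J/J_x\to A$ is an isomorphism of Lie groups. Thus $A$ is trivial or non-compact of dimension one, and it is linear algebraic by (F1). Holomorphic isomorphisms between one-dimensional connected linear algebraic groups are algebraic. So $J$ acts meromorphically.
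\end{proof}

\subsection{Existence of Hamiltonian compactifications}

\begin{prop}\label{prop:exist}
Let $H$ be an algebraic subgroup of any connected linear algebraic group $G$. Suppose that $H$ acts meromorphically on $X$ and fixes $[\omega]$. Then $Y$ is a $G$-stable Zariski-open subset of a compact K\"ahler manifold with a meromorphic $G$-action, whose K\"ahler class restricts to $[\omega]$.
\end{prop}

\begin{proof}
The bundle $G\to G/H$ becomes trivial over a finite Galois extension of the function field. So there are a Zariski-open set $U\subset G/H$, a finite \'etale Galois cover $\wt U\to U$ with group $\mathcal G$, and a morphism $\tau\colon\wt U\to G$ over $U$. After a translation we may assume $eH\in U$. Put $Y_0=\varpi^{-1}(U)$, so that $GY_0=Y$.

Let $B$ be a smooth projective $\mathcal G$-compactification of $\wt U$, with an invariant K\"ahler form $\omega_B$. Consider the embedding
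\[\wt U\times_UY_0\to B\times X^{\mathcal G},\qquad(u,y)\mapsto\bigl(u,(\tau(\gamma^{-1}u)^{-1}y)_{\gamma\in\mathcal G}\bigr).\]
It is $\mathcal G$-equivariant if $\mathcal G$ permutes the factors of $X^{\mathcal G}$. Its image is the set of points $(u,(h_\gamma(u)x)_\gamma)$ with $x\in X$, where $h_\gamma(u)=\tau(\gamma^{-1}u)^{-1}\tau(u)$ is a morphism $\wt U\to H$. As $H$ acts meromorphically, this image is Zariski-open in its analytic closure.

Dividing by $\mathcal G$ embeds $Y_0$ in $(B\times X^{\mathcal G})/\mathcal G$. By Theorem~\ref{thm:red}, this quotient has a K\"ahler form that pulls back to the class of $\omega_B+|\mathcal G|^{-1}\sum_\gamma\pr_\gamma^*\omega$. Let $M$ be the resolution of the closure of $Y_0$, with the K\"ahler class obtained by subtracting a small exceptional divisor. Since $H$ fixes $[\omega]$, this class restricts to $[\omega]$ on $X$.

Consider the algebraic variety $\hat G=G\times_{G/H}\wt U$. The map $\hat G\times X\to M$, $(g,u,x)\mapsto[g,x]$, has coordinates $u$ and $\tau(\gamma^{-1}u)^{-1}gx$. It therefore extends meromorphically to a compactification of $\hat G$ times $X$. The graph of the partial action of $G$ on $Y_0$ is the image of $\hat G\times\hat G\times X$ under
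\[\bigl((g,u),(g',u'),x\bigr)\mapsto\bigl(g'g^{-1},[g,x],[g',x]\bigr).\]
Hence it is Zariski-open in an analytic subset of $\ol G\times M\times M$, and the partial action extends meromorphically. Now apply Theorem~\ref{thm:sumihiro}.
\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(1)--(4)} in Theorem~A]
If $Z$ is an extension and $H$ is algebraic, then $Y$ embeds in the Hamiltonian manifold $G\times_HZ\cong G/H\times Z$. So (1) implies (3). Proposition~\ref{prop:nec} and the remarks before it show that (3) implies (2). Proposition~\ref{prop:exist} and (F2) show that (2) implies (4). Finally (4) implies (3), hence that $H$ is algebraic, and hence (1).
\end{proof}

In particular, if a linear algebraic group acts meromorphically and fixes $[\omega]$, then $\omega$ has a linearisation: embed the group in some $\mathrm{GL}_n(\C)$ and restrict the linearisation of an extension.

\begin{rem}\label{rem:gap}
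In \cite[Lemma~3.17]{GM}, the action of a Borel subgroup $B=TU$ on $B\times_UX\cong T\times X$ is said to extend to $\ol T\times X$. For $G=\mathrm{SL}_2(\C)$, let $\xi$ be the vector field on $X$ that generates the $U$-action. On $T\times X$ the generator of $U$ is $s^{-2}\xi$, where $s$ is the coordinate of $T$. It has a pole along $s=0$ unless $\xi=0$. Proposition~\ref{prop:exist} thus also completes the proof of \cite[Theorem~3.7]{GM}.
\end{rem}

\subsection{K\"ahler forms without moment maps}

\begin{proof}[Proof of the last assertion of Theorem~A]
Put $H_1=G'\cap H$ and $Y_1=G'\times_{H_1}X$. Suppose that $Y$ is K\"ahler. Then so is $G/H$, hence $G'H$ is closed and $H_1$ is algebraic. The submanifold $Y_1\subset Y$ is Hamiltonian for the semisimple group $G'$, so $H_1$ acts meromorphically by Proposition~\ref{prop:nec}. We have already seen that $H$ fixes the restricted class.

For the converse we pass to a finite cover and assume $G=G'\times T$ with $T$ a torus. Let $\hat H$ be the smallest meromorphic subgroup of $G'\times\Aut(X,[\omega])$ containing the image of $H$. The image of $H_1$ is a meromorphic subgroup and contains all commutators of the image of $H$. So it is normal in $\hat H$, and $A=\hat H/H_1$ is commutative with finitely many components. The group $A$ acts on $Y_1$ by $(s,a)[g,x]=[gs^{-1},ax]$.

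Let $L\subset\hat H$ be generated by $H_1$ and the identity component of $\hat H\cap(G'\times\Aut_{\rm aff}(X))$. By (F1), $A_0=L/H_1$ is a connected linear algebraic group and is cocompact in $A$. Hence $A=K_AA_0$, where $K_A$ is the maximal compact subgroup of $A$. The group $L$ is an algebraic subgroup of $G'\times A_0$, and $Y_1=(G'\times A_0)\times_LX$. Proposition~\ref{prop:exist} gives an $A_0$-equivariant K\"ahler compactification $(Z_1,\omega_1)$ of $Y_1$ with $[\omega_1]|_X=[\omega]$. Let $\Psi$ be an $A_0$-linearisation of $\omega_1$.

The projection $T_1\cong H/H_1$ of $H$ to $T$ is closed, and $Y=T\times_{T_1}Y_1$. The preimage of $T_1$ in $\mathrm{Lie}(T)$ is the sum of a complex subspace and a discrete subgroup $\Lambda$ of a complementary subspace $V$. So $Y=(V\times Y_1)/\Lambda$, where $\Lambda$ acts on $V$ by translations and on $Y_1$ through a homomorphism $\Lambda\to A$. A basis of $\Lambda$ is linearly independent over $\R$. We can therefore write this homomorphism as the product of a homomorphism $\Lambda\to K_A$ and the restriction of a real Lie group homomorphism $b\colon V\to A_0$. On $V\times Z_1$ consider
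\[\Omega=\omega_1+dd^c\bigl(\Psi(b(t)^{-1},z)\bigr)+C\,dd^c|t|^2 .\]
By the cocycle identity, $\Omega$ is invariant under all maps $(t,z)\mapsto(t+t_0,b(t_0)z)$. It restricts to $\omega_1$ on the compact fibre $\{0\}\times Z_1$. For large $C$ it is thus positive along this fibre, and hence everywhere.

Restrict $\Omega$ to $V\times Y_1$ and average it over $K_A$. As $A$ is commutative, the result is $\Lambda$-invariant and descends to a K\"ahler form on $Y$. Its class restricts to $[\omega]$, because $\hat H$ fixes $[\omega]$ and $G'$ is connected.
\end{proof}

\section{The set of stable points}\label{s:stable}

From now on a linear algebraic group $H$ acts meromorphically on $X$, and $\alpha$ is a linearised K\"ahler class represented by $(\omega,\Psi)$.

\subsection{The definition of stability}

The next example shows why one cannot simply fix an extension.

\begin{ex}\label{ex:dep}
Let $N\subset G=\mathrm{SL}_2(\C)$ be the stabiliser of $e_1\in\C^2$. Let $X=\PP^1$, and give $G/N=\C^2\setminus\{0\}$ the flat metric. In \cite[Definition~4.2]{GM} one chooses an extension $Z$, and calls $x\in X$ semistable if it is semistable in $Y\subset G/N\times Z$.

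For $Z=X$, the Kempf--Ness function of $[e_2]$ is $c\|ge_1\|^2+\log\|ge_2\|^2$ up to a constant. It is an exhaustion, because $\|ge_1\|\,\|ge_2\|\ge1$. So $[e_2]$ is semistable.

The linear $N$-equivariant embedding $[w]\mapsto[e_1^2w]$ makes $\PP(\mathrm{Sym}^3\C^2)$ a second extension of the same K\"ahler class. Now the Kempf--Ness function of $[w]$ is $c\|ge_1\|^2+\log\|g(e_1^2w)\|^2$. It tends to $-\infty$ along $g=\mathrm{diag}(t,t^{-1})$ as $t\to0$, so it has no critical point. The moment map has no zero on $Y$, and no point is semistable.
\end{ex}

\begin{defn}\label{def:stable}
A \emph{reduction datum} is a triple $(U,\pi,\varphi)$ with the following properties.
\begin{enumerate}[(R1)]
\item $U\subset X$ is a non-empty invariant Zariski-open set on which $H$ acts properly. The map $\pi\colon X\dashrightarrow Q$ is a meromorphic map to a compact K\"ahler space $(Q,\omega_Q)$. It is holomorphic and invariant on $U$ and induces an open embedding $U/H\hookrightarrow Q$.
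\item $\varphi$ is an invariant potential, and $\omega+dd^c\varphi\ge\pi^*\omega_Q$ on $U$.
\item $\varphi\le C-c\lambda_{X\setminus U}$.
\end{enumerate}
The \emph{set of stable points} $X^s(\alpha)$ consists of all $x$ such that $\varphi(x)>-\infty$ for some reduction datum.
\end{defn}

Changing the representative of $\alpha$ changes $\varphi$ by a smooth function. So $X^s(\alpha)$ depends only on the action and on $\alpha$.

\subsection{Stable points of compactifications}

Let $H\subset G$ with $G$ connected and reductive, and put $Y=G\times_HX$. A \emph{Hamiltonian compactification extending $\alpha$} is a compact Hamiltonian $G$-manifold $Z$ that contains $Y$ as a $G$-stable Zariski-open set and whose linearised class restricts to $\alpha$ on $H\times X$. We call $Z$ \emph{divisorial} if $Z\setminus Y$ is a divisor, possibly empty.

\begin{prop}\label{prop:datum}
Let $Z$ be a Hamiltonian compactification extending $\alpha$, and suppose that $U=X\cap Z^s$ is non-empty. Then $U$ has the properties stated for $X^s$ in Theorem~B(a). It is part of a reduction datum whose potential is finite on $U$. In particular $U\subset X^s(\alpha)$.
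\end{prop}

\begin{proof}
We use the notation of Theorem~\ref{thm:red}, and take for $(\omega,\Psi)$ the restriction of the structure on $Z$. Let $A\subset Q$ be the image of the set of semistable points that lie outside $Y$ or have infinite stabiliser. It is analytic, and $Y_U:=G\times_HU=Y\cap Z^s$ equals $\pi^{-1}(Q\setminus A)$. Hence $H$ acts properly on $U$, and $U/H=Y_U/G=Q\setminus A$. By Proposition~\ref{prop:poles}, $\pi$ is meromorphic on $Z$ and $U$ is Zariski-open. The identity $\omega+dd^c\varphi_0=\pi^*\omega_Q$ gives the equality of classes.

Let $\rho$ be a quasi-psh function on $Q$ with logarithmic poles along $A$. Put $\varphi=\varphi_0+\eps\rho\circ\pi$ on $U$. For small $\eps>0$ it satisfies (R2) with the form $\frac12\omega_Q$. \L ojasiewicz's inequality on the graph of $\pi$ gives
\[\lambda_{Z\setminus Y_U}\le C\bigl(\lambda_{Z\setminus Z^{ss}}+\lambda_A\circ\pi\bigr)\quad\text{on }Y_U.\]
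Together with Proposition~\ref{prop:poles}, this yields (R3). In particular $\varphi$ extends by $-\infty$ to an invariant potential on $X$.
\end{proof}

\begin{lem}\label{lem:closure}
Let $Z'$ be a compact Hamiltonian $G$-manifold that contains $Y$ as a locally closed $G$-stable submanifold and induces $\alpha$ on $X$. For every $\eps>0$ there is a divisorial compactification $Z$ extending $\alpha$ with
\[\Psi_Z(g,y)\ge\Psi_{Z'}(g,y)-\eps\ell(g)-C_y\qquad(y\in Y).\]
\end{lem}

\begin{proof}
The action on $Z'$ is meromorphic, so $Y=GX$ is Zariski-open in its analytic closure. Resolve the closure and principalise the boundary. Subtract from the pulled-back class a small rational multiple of the divisor $F$ of Section~\ref{s:mero}. The estimate follows from \eqref{eq:div} and \eqref{eq:twist}.
\end{proof}

Recall that $G/H$ is quasi-affine if and only if every finite-dimensional algebraic $H$-module embeds in a $G$-module \cite{BHM}. This holds, for instance, if we embed $H$ in $\mathrm{GL}_n\times\mathrm{GL}_m$ by faithful representations of $H$ and of $H/R_u(H)$. Indeed, $H$ then lies in the reductive subgroup $\mathrm{GL}_n\times H/R_u(H)$, with quasi-affine quotient $\mathrm{GL}_n/R_u(H)$.

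\begin{lem}\label{lem:start}
If $G/H$ is quasi-affine, there is a divisorial compactification extending $\alpha$.
\end{lem}

\begin{proof}
Theorem~A gives a Hamiltonian compactification $Z_1$ with the correct K\"ahler class on $X$. By Lemma~\ref{lem:char}, $\alpha$ is obtained from the induced linearised class by adding $\sum a_i\log|\chi_i|^2$. Replacing $\chi_i$ by $\chi_i^{-1}$ if necessary, we may assume $a_i>0$. Choose $G$-modules $V_i$ containing $H$-eigenvectors $v_i$ with characters $\chi_i$. Embed $Y$ in $Z_1\times\prod\PP(V_i)$ by $gx\mapsto(gx,([gv_i]))$, and give $\PP(V_i)$ the form $a_i\omega_{FS}$. The product induces $\alpha$. Apply Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Enlarging the set of stable points}

Let $(Z_0,\omega_0,\Psi_0)$ be a divisorial compactification extending $\alpha$, with boundary $D$. We first show how to change it by means of a psh function on $Y$. Invariant ideals are used for a related purpose by Jia and Meng \cite{JM}.

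\begin{lem}\label{lem:reg}
Let $\Theta$ be an $\omega_0$-psh function on $Y$ with $0\le\Theta\le C\lambda_D$, such that $\Theta\circ g-\Theta$ is bounded for each $g\in G$. For every $\eps>0$ there is a divisorial compactification $Z$ extending $\alpha$ with
\[\Psi_Z(g,y)\ge\Psi_0(g,y)+\Theta(gy)-\eps\ell(g)-C_y\qquad(y\in Y).\]
Its linearised class is the pull-back of that of $Z_0$ plus an invariant $\mathbb Q$-divisor supported on $Z\setminus Y$.
\end{lem}

\begin{proof}
Let $\theta_D$ be the curvature of the metric on $\OO(D)$. For a large integer $a$, the function $\psi=\Theta+a\log|s_D|^2$ is bounded above. It therefore extends to an $(\omega_0+a\theta_D)$-psh function on $Z_0$. Let $\mathscr I_m$ be the multiplier ideal of germs $f$ with $|f|^2e^{-m\psi}$ locally integrable. It is trivial on $Y$. It is $G$-invariant, because $\psi\circ g-\psi$ is bounded.

Demailly's regularisation \cite[Proposition~3.7 and its proof]{De} gives functions $\psi_m\ge\psi-C$ and rational numbers $\eps_m\to0$, $\eps_m>0$, such that
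\[(1+\eps_m)\omega_0+a\theta_D+dd^c\psi_m\ge0,\qquad\psi_m=\tfrac1m\log\textstyle\sum_i|f_i|^2+O(1),\]
where the $f_i$ are local generators of $\mathscr I_m$. Let $\nu\colon Z\to Z_0$ principalise this ideal, with $\mathscr I_m\OO_Z=\OO(-E)$. The class $\nu^*((1+\eps_m)[\omega_0]+a[D])-\frac1m[E]$ contains a positive current with bounded potentials. So it is nef \cite[Corollary~6.4]{De}.

Choose an effective invariant exceptional $\mathbb Q$-divisor $F$ with $\nu^*[\omega_0]-[F]$ K\"ahler. Add $\eta$ times this class, with $\eta>0$ rational, and divide by $b=1+\eps_m+\eta$. We obtain the K\"ahler class
\[\nu^*[\omega_0]+[\Delta],\qquad\Delta=b^{-1}\bigl(a\nu^*D-\tfrac1mE-\eta F\bigr).\]
The corresponding function $w$ in \eqref{eq:twist} satisfies
\[bw=-a\log|s_D|^2+\psi_m+\eta\log|s_F|^2+O(1)\ \ge\ \Theta+\eta\log|s_F|^2-C.\]
By \eqref{eq:div} we have $\Theta(gy)\le C_1\ell(g)+C_y$ with $C_1$ independent of $m$, and $\log|s_F(gy)|^2\ge-C_2\ell(g)-C_y$. Hence
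\[w(gy)\ge\Theta(gy)-\bigl((\eps_m+\eta)C_1+\eta C_2\bigr)\ell(g)-C_y.\]
It remains to choose first $m$ large and then $\eta$ small.
\end{proof}

\begin{lem}\label{lem:rep}
Every $y\in Y$ can be written as $gx$ with $x\in X$ and $\ell(g)\le C\lambda_D(y)$.
\end{lem}

\begin{proof}
Let $B$ be a projective compactification of $G/H$, with boundary $\partial B$. The function $b\mapsto\min\{e^{\ell(g)}:gH=b\}$ is semialgebraic and locally bounded on $G/H$. By \L ojasiewicz's inequality, its logarithm is at most $C\lambda_{\partial B}$. The projection $Y\to G/H$ extends meromorphically to $Z_0$, because its graph is the image of $G\times X$ and the action is meromorphic. Now apply \eqref{eq:loj}.
\end{proof}

\begin{prop}\label{prop:enlarge}
For every $x\in X^s(\alpha)$ there is a divisorial compactification $Z$ extending $\alpha$ such that $Z^s$ contains $x$ and $Y\cap Z_0^s$.
\end{prop}

\begin{proof}
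We take for $(\omega,\Psi)$ the restriction of $(\omega_0,\Psi_0)$, and choose a reduction datum $(U,\pi,\varphi)$ with $\varphi(x)>-\infty$. Put $Y_U=G\times_HU$. The map $\pi$ extends to a $G$-invariant holomorphic map on $Y_U$. This extension is meromorphic on $Z_0$, since its graph is swept out by the graph of $\pi$ under a meromorphic action. The formula
\[\hat\varphi(gx')=\varphi(x')-\Psi_0(g,x')\qquad(x'\in U)\]
defines a function on $Y_U$ with $\hat\varphi(gy)+\Psi_0(g,y)=\hat\varphi(y)$. Pulling back to $G\times U$ shows that $\omega_0+dd^c\hat\varphi\ge\pi^*\omega_Q$. We shall add to $\hat\varphi$ a function that grows along the orbit of $x$.

\emph{Step 1: functions on the orbit.} Choose an equivariant modification $W\to Z_0$, an isomorphism over $Y_U$, such that $W$ is smooth, $\pi\colon W\to Q$ is holomorphic, and $E=W\setminus Y_U$ is a divisor. The action on $U$ is proper, so $H_x$ is finite and there is an $H_x$-stable slice $\Sigma\subset U$ through $x$. By (R1), $V=\Sigma/H_x$ is open in $Q$, and $Y_U\cap\pi^{-1}(V)=G\times_{H_x}\Sigma$. Let $F_1,\dots,F_k$ generate $\C[G]^{H_x}$, and define holomorphic functions on this set by $f_i(gs)=F_i(g)$.

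The graph of the meromorphic map $\ol G\times\Sigma\dashrightarrow W$ is proper and surjective over $\pi^{-1}(V)$. On this graph $f_i$ pulls back to the meromorphic function $F_i$, whose poles therefore lie over $E$. After shrinking $V$, the Nullstellensatz gives $m$ such that all $s_E^mf_i$ are locally bounded. Thus the $f_i$ are sections over $V$ of the coherent sheaf $\mathscr F=\pi_*\OO_W(mE)$.

\emph{Step 2: a global function.} Apply Lemma~\ref{lem:glue} to $Y_U\to Q$ and to local generators of $\mathscr F$. Since $1$ is a section of $\mathscr F$, we obtain a smooth function $\rho$ on $Y_U$, and
\[dd^c\rho\ge-C\pi^*\omega_Q,\qquad\rho\le C-m\log|s_E|^2 .\]
Every local section $f$ of $\mathscr F$ satisfies $|f|^2\le Ce^\rho$ locally over $Q$. As $G$ preserves $\mathscr F$, the function $\rho\circ g-\rho$ is bounded for each $g$. The map $(F_1,\dots,F_k)\colon G\to\C^k$ is finite. Applying the same bound to $1,f_1,\dots,f_k$ therefore gives $\delta>0$ with
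\begin{equation}\label{eq:growth}
\rho(gx)\ge\delta\ell(g)-C\qquad(g\in G).
\end{equation}

\emph{Step 3: conclusion.} For $x'\in U$, the estimates \eqref{eq:loj}, \eqref{eq:div} and (R3) give
\[\rho(gx')\le C\bigl(\ell(g)+\lambda_{X\setminus U}(x')\bigr),\qquad\hat\varphi(gx')\le C\ell(g)-c\lambda_{X\setminus U}(x').\]
Fix $t>0$ so small that $\hat\varphi+t\rho$ is $\omega_0$-psh on $Y_U$ and is at most $C\ell(g)$ at $gx'$. By Lemma~\ref{lem:rep}, it is then at most $C\lambda_D$. In particular it is locally bounded above on $Y$, and it extends to an $\omega_0$-psh function there.

The function $\Theta=\max(\hat\varphi+t\rho,0)$ satisfies the hypotheses of Lemma~\ref{lem:reg}. Let $Z$ be the resulting compactification. By \eqref{eq:growth},
\[\Psi_Z(g,x)\ge\varphi(x)+t\rho(gx)-\eps\ell(g)-C\ge(t\delta-\eps)\ell(g)-C.\]
For $y\in Y\cap Z_0^s$ we use $\Theta\ge0$ and Lemma~\ref{lem:uniform}. They give $\Psi_Z(g,y)\ge(\delta_0-\eps)\ell(g)-C_y$, with $\delta_0>0$ independent of $y$. Any $\eps<\min(t\delta,\delta_0)$ will do.
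\end{proof}

\begin{proof}[Proof of Theorem~B{\rm(a)} and {\rm(b)}]
The inclusion in (b) is part of Proposition~\ref{prop:datum}. Let $G/H$ be quasi-affine. Divisorial compactifications extending $\alpha$ exist by Lemma~\ref{lem:start}. Ascending chains of Zariski-open subsets of $X$ stabilise, so there is one for which $X\cap Z^s$ is maximal. By Proposition~\ref{prop:enlarge}, $X\cap Z^s=X^s(\alpha)$. Part (a) now follows from Proposition~\ref{prop:datum}.
\end{proof}

\section{Properties of the set of stable points}\label{s:prop}

\subsection{Unipotent groups}

Let $H=N$ be unipotent. By Lemma~\ref{lem:char}, $\alpha$ is determined by $[\omega]$. The two propositions below prove Theorem~B(c).

\begin{prop}
The set $X^s(\alpha)$ contains every set of semistable points in the sense of \cite[Definition~4.2]{GM}.
\end{prop}

\begin{proof}
Such a set is defined by a group $G\supset N$, an extension $Z'$, and an embedding $G/N=Gv\subset V$ into a $G$-module with a $K$-invariant Hermitian product. It consists of the points $x\in X$ that are semistable in $Y\subset V\times Z'$.

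A zero of the moment map in $Y$ has a reductive stabiliser which is also unipotent, hence trivial. Its orbit thus lies in the boundary of no other orbit. So the orbit of a semistable point $x$ is free and meets the zero fibre. Its Kempf--Ness function, which is $c\|gv\|^2+\Psi_{Z'}(g,x)$ up to a constant, is therefore an exhaustion.

Let $\sigma_V(\xi)\ge0$ be the slope of $\log(1+\|\exp(it\xi)v\|^2)$ at $+\infty$. If $\sigma_V(\xi)=0$ and $\xi\ne0$, then $\exp(it\xi)v$ stays bounded, and so $\sigma_{Z'}(x,\xi)>0$. Thus the sets $\{k\sigma_V+\sigma_{Z'}(x,\cdot)>0\}$ are open, increase with $k$, and cover the unit sphere of $\mathfrak k$. One of them contains the whole sphere. For this $k$, the point $([v:1],x)$ is stable in $\PP(V\oplus\C)\times Z'$ with the form $k\omega_{FS}\oplus\omega_{Z'}$. By Lemmas~\ref{lem:uniform} and~\ref{lem:closure}, $x$ is stable in a compactification extending $\alpha$. Now apply Proposition~\ref{prop:datum}.
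\end{proof}

\begin{prop}
The set $X^s(\alpha)$ is non-empty if and only if some point of $X$ has trivial stabiliser.
\end{prop}

\begin{proof}
Stable points have finite stabilisers, and these are trivial. Conversely, suppose that some stabiliser is trivial. Stabilisers in $N$ are connected, so the action is free on a dense Zariski-open set. By (F3) there are a meromorphic map $\pi\colon X\dashrightarrow Q$ to a compact K\"ahler manifold and a dense invariant Zariski-open set $U$ on which $\pi$ is a submersion whose fibres are free orbits. Then $U\to\pi(U)$ is a principal bundle, and (R1) holds.

Let $\mathscr C$ be the set of closed positive currents $T\in[\omega]$ that satisfy $T\ge\eps\pi^*\omega_Q$ on $U$ and have Lelong number at least $\eps$ at every point of $X\setminus U$. Write the current $\pi^*\omega_Q$ on $X$ as $\theta+dd^cu$ with $\theta$ smooth. Let $\rho$ be the function given by Lemma~\ref{lem:glue} for the ideal of $X\setminus U$. For small $\eps>0$, the current $\omega+\eps\,dd^c(u+\rho)$ lies in $\mathscr C$. So $\mathscr C$ is non-empty. It is also convex, weakly compact and $N$-stable. By the Markov--Kakutani theorem, applied along the derived series of $N$, it contains an $N$-invariant current $T=\omega+dd^c\varphi$.

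Invariance of $T$ means that $\varphi(nx)+\Psi(n,x)=\varphi(x)+e(n)$ for a constant $e(n)$. The cocycle identity shows that $e\colon N\to\R$ is a homomorphism. Taking suprema over $x$ gives $|e(n)|\le C\ell(n)$. Since $\ell(n^k)=O(\log k)$, we get $e=0$. Thus $\varphi$ is an invariant potential, and (R2) holds for $\eps\omega_Q$. The bound on the Lelong numbers gives (R3). Every point with $\varphi(x)>-\infty$ is therefore stable.
\end{proof}

In Example~\ref{ex:dep}, it follows that $X^s$ is the open $N$-orbit in $\PP^1$.

\subsection{Algebraic actions on projective manifolds}

\begin{proof}[Proof of Theorem~B{\rm(d)}]
Let $f$ be an invariant section of $L^k$ such that $H$ acts properly on $X_f\ne\emptyset$ with affine geometric quotient. Choose invariant sections $f_0=f^m,f_1,\dots,f_r$ of $L^{km}$ such that the functions $f_i/f_0$ generate $\C[X_f]^H$. They define a map $\pi\colon X\dashrightarrow\PP^r$. Let $Q$ be the closure of its image, and put
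\[\varphi=\frac1{k(m+1)}\log\Bigl(|f|^2\sum_{i=0}^r|f_i|^2\Bigr).\]
Then $(X_f,\pi,\varphi)$ is a reduction datum for a multiple of the Fubini--Study form, and $\varphi$ is finite on $X_f$. So $X_f\subset X^s(\alpha)$.

For the converse choose $G$ with $G/H$ quasi-affine, say $G/H=Gv\subset V$. For large $k$, embed the $H$-module $H^0(X,L^k)^*$ in a $G$-module $V'$. Then $Y$ is locally closed in $\PP(V\oplus\C)\times\PP(V')$, and $\frac1k\OO(1,1)$ induces $\alpha$. The constructions in Lemmas~\ref{lem:closure} and~\ref{lem:reg} only add invariant $\mathbb Q$-divisors supported outside $Y$. We can therefore repeat the proof of Theorem~B(b) among compactifications of this kind. It yields a projective $Z$ with $X\cap Z^s=X^s(\alpha)$, whose linearised class is a rational multiple of that of an ample $G$-line bundle $\mathcal L$ restricting to a power of $L$.

By the Kempf--Ness theorem, $Z^s$ is Mumford's set of properly stable points for $\mathcal L$. So for $x\in X^s(\alpha)$ there is an invariant section $F$ of a power of $\mathcal L$ with $x\in Z_F\subset Y\cap Z^s$. Put $f=F|_X$. Then $Z_F=G\times_HX_f$ is affine and $G$ acts properly on it. Hence $H$ acts properly on $X_f$, and $X_f/H=Z_F/G$ is affine.

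For unipotent $H$, the action on $X_f$ is proper with affine geometric quotient exactly when $X_f\to\mathrm{Spec}\,\C[X_f]^H$ is a locally trivial geometric quotient. This is the condition that defines the stable set in \cite{DK}.
\end{proof}

\begin{thebibliography}{BDHK}
\small
\bibitem[At]{At} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.
\bibitem[BDHK]{BDHK} G. B\'erczi, B. Doran, T. Hawes, F. Kirwan, \emph{Constructing quotients of algebraic varieties by linear algebraic group actions}, arXiv:1512.02997.
\bibitem[BHM]{BHM} A. Bia\l ynicki-Birula, G. Hochschild, G.~D. Mostow, \emph{Extensions of representations of algebraic linear groups}, Amer. J. Math. 85 (1963), 131--144.
\bibitem[BM1]{BM1} E. Bierstone, P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem[BM2]{BM2} E. Bierstone, P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.
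\bibitem[Bl]{Bl} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202.
\bibitem[Ca]{Ca} H. Cartan, \emph{Quotients of complex analytic spaces}, in: Contributions to function theory, Tata Institute, Bombay, 1960, 1--15.
\bibitem[CM]{CM} G. Cooper, L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.
\bibitem[De]{De} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.
\bibitem[DK]{DK} B. Doran, F. Kirwan, \emph{Towards non-reductive geometric invariant theory}, Pure Appl. Math. Q. 3 (2007), 61--105.
\bibitem[Fu1]{Fu1} A. Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978), 225--258.
\bibitem[Fu2]{Fu2} A. Fujiki, \emph{K\"ahler quotient and equivariant cohomology}, in: Moduli of vector bundles, Dekker, 1996, 39--53.
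\bibitem[GMO]{GMO} B. Gilligan, C. Miebach, K. Oeljeklaus, \emph{Homogeneous K\"ahler and Hamiltonian manifolds}, Math. Ann. 349 (2011), 889--901.
\bibitem[GM]{GM} D. Greb, C. Miebach, \emph{Hamiltonian actions of unipotent groups on compact K\"ahler manifolds}, \'Epijournal G\'eom. Alg\'ebrique 2 (2018), Article 10.
\bibitem[HHJ]{HHJ} E. Hamilton, V. Hoskins, J. Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.
\bibitem[HHL]{HHL} P. Heinzner, A. Huckleberry, F. Loose, \emph{K\"ahlerian extensions of the symplectic reduction}, J. Reine Angew. Math. 455 (1994), 123--140.
\bibitem[HL]{HL} P. Heinzner, F. Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. 4 (1994), 288--297.
\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.
\bibitem[JM]{JM} J. Jia, S. Meng, \emph{Equivariant K\"ahler model for Fujiki's class}, arXiv:2201.06748.
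\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem[Li]{Li} D. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978, 140--186.
\bibitem[Mu]{Mu} I. Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. 528 (2000), 41--80.
\bibitem[Sj]{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995), 87--129.
\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.
\bibitem[Va]{Va} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989), 13--52.
\end{thebibliography}

\end{document}
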